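\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{main}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\para}[1]{\par\medskip\refstepcounter{theorem}%
\noindent\textbf{\thetheorem\ #1}\ }
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\g}{\mathfrak g}
\newcommand{\bd}{\mathbf d}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator*{\Res}{Res}

\title{The Severi problem for rational curves\\ with given Pl\"ucker characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

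\begin{abstract}
Fix the degrees of all the associated curves of a non-degenerate rational
curve in $\PP^n$. We prove that the curves with these degrees form an
irreducible family whenever the degrees force the curve or its dual to have a
cusp. For $n=3$ the question of irreducibility is settled completely: rational
space curves of given order, rank and class form an irreducible family, except
for the characters $(d,2d-2,d)$ with $d\geq6$.
\end{abstract}

\section*{Introduction}

Let $f:\PP^1\to\PP^n$ be a morphism over the complex numbers whose image spans
$\PP^n$. Its osculating $(i-1)$-planes trace out a curve in a Grassmannian, of
some degree $d_i$. The numbers $\bd=(d_1,\dots,d_n)$ are the \emph{Pl\"ucker
characters} of $f$; for a space curve they are the order, the rank and the
class. Counted with multiplicity, the $i$th associated curve has
$$
r_i=2d_i-d_{i-1}-d_{i+1}-2 \qquad (d_0=d_{n+1}=0)
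$$
ramification points. Thus $r_1$ counts the cusps of $f$, and $r_n$ its
stationary osculating hyperplanes, which are the cusps of the dual curve. Let
$\F(\bd)$ be the variety of all $f$ with characters $\bd$. Is it irreducible?

For plane curves with nodes, the corresponding question is Severi's problem,
solved by Harris~\cite{Harris}. Once cusps are prescribed the answer can be
negative, as Zariski's sextics with six cusps show \cite[Ch.~VIII]{Zariski}.
For rational plane curves it is positive, by work of Crawford~\cite{Crawford}
and Lemaire--Wood~\cite{LW} on harmonic spheres. In higher dimension there is
no difficulty when $r_1,\dots,r_{n-1}$ are small compared with $d_1$, since the
jets of $f$ at the corresponding points can then be prescribed freely. In
general they cannot. The results of Eisenbud--Harris~\cite{EH} still control
the dimension, and those of Mukhin--Tarasov--Varchenko~\cite{MTV} describe the
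curves with given ramification points as the eigenvalues of a Gaudin model.
Neither says how these curves are permuted when the points move.

\bigskip

We prove the following (Theorems~\ref{irreducible} and~\ref{space}).

\begin{main}
Suppose that all $r_i$ are non-negative.

\textup{(i)} If $r_1+r_n>0$, then $\F(\bd)$ is non-empty and irreducible, of
dimension $n^2+2n+\sum r_i$.

\textup{(ii)} For $n=3$, the variety $\F(\bd)$ is reducible if and only if
$\bd=(d,2d-2,d)$ with $d\geq6$.
\end{main}

In fact it is enough to move a single cusp. If all the other ramification
points are held in general position, the resulting one-parameter family of
projective equivalence classes is already irreducible (Theorem~\ref{curve}).
The case $n\geq4$, $r_1=r_n=0$ is not settled here, and the components in (ii)
are not counted.

The proof regards a component as an idempotent matrix, depending algebraically
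on the ramification points and commuting with the Gaudin Hamiltonians. The line
is degenerated to a chain, and the cusp travels along it. This degeneration was
used by Speyer~\cite{Speyer} and Levinson~\cite{Levinson} to study real
solutions of Schubert problems, and the corresponding limits of Gaudin algebras
are those of Chervov--Falqui--Rybnikov~\cite{CFR}. Two further facts give
control over the complex components. On each link of the chain, the Hamiltonian
of the cusp is block by block a rank-one perturbation of a diagonal matrix, and
this forces the limit of the idempotent to be constant. Moreover the terms of
this one Hamiltonian generate the full matrix algebra
(Lemma~\ref{generation}), so a constant idempotent commuting with them is
trivial.

The last section treats the space curves not covered by (i).

\section{Ramification and the Gaudin model}

\para{Set-up.}
Put $N=n+1$ and $r=\sum r_i$, and assume all $r_i\geq0$. The osculating spaces
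of $f$ form a flag of subbundles $F_1\subset\dots\subset F_N=\mathcal O^N$ on
$\PP^1$, with $\deg F_i=-d_i$. Write $L_i=F_i/F_{i-1}$, and let $\omega$ be the
canonical bundle of $\PP^1$. Differentiation sends $F_i$ into
$F_{i+1}\otimes\omega$ and induces non-zero maps
$$
\sigma_i:L_i\longrightarrow L_{i+1}\otimes\omega ,
$$
where $\sigma_i$ has $r_i$ zeros. Conversely, a flag with these properties is
the osculating flag of $F_1$. We regard $\F(\bd)$ in this way as a reduced,
locally closed subscheme of the space of maps from $\PP^1$ to the flag variety.
The group $\PGL_N$ acts freely on it.

A ramification point is \emph{simple of type $a$} if $\sigma_a$ has a simple
zero there and no other $\sigma_i$ vanishes. Let $\F^\circ\subset\F(\bd)$ be
the open set where all ramification points are simple and different from
$\infty$.

\begin{lemma}\label{dimension}
\textsc{Dimension.} Every irreducible component of $\F(\bd)$ has dimension
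$n^2+2n+r$ and meets $\F^\circ$.
\end{lemma}

\begin{proof}
Along any map of multidegree $\bd$, the tangent bundle $T$ of the flag variety
is filtered by the line bundles $\Hom(L_p,L_q)$, $p<q$, of degrees
$e_{pq}=\sum_{p\leq i<q}(r_i+2)>0$. So the space of maps is smooth of dimension
$\sum(e_{pq}+1)$. Let $D\subset T$ be the subbundle made up of the terms with
$q=p+1$. Then $H^1(\omega\otimes T/D)=0$, and $\F(\bd)$ is open in the zero
locus of a section of a vector bundle with fibres $H^0(\omega\otimes T/D)$.
Each component therefore has dimension at least
$$
\sum_{p<q}(e_{pq}+1)-\sum_{p+1<q}(e_{pq}-1)=n^2+2n+r .
$$
On the other hand, only finitely many $\PGL_N$-orbits have given divisors of
zeros of $\sigma_1,\dots,\sigma_n$ \cite[Thm.~2.3]{EH}. Hence $\F^\circ$ has
dimension at most $n^2+2n+r$, and its complement has smaller dimension.
\end{proof}

\para{The oper of a curve.}
Normalise the homogeneous coordinates of $f$ locally so that their Wronskian
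with respect to the affine coordinate $x$ is $1$. They then span the kernel of
a unique operator $\partial^N+u_2(x)\partial^{N-2}+\dots+u_N(x)$. Its
coefficients are rational functions, and it determines the $\PGL_N$-orbit of
$f$. This operator is the $\PGL_N$-\emph{oper} of $f$. We use its canonical
coefficients $v_1(x),\dots,v_n(x)$, which are related to the $u_j$ by a
universal invertible differential substitution (cf.~\cite{Frenkel}).

The opers so obtained are exactly those with regular singularities and trivial
monodromy. At a ramification point, the orders of vanishing of the $\sigma_i$
are the coordinates of the weight of the oper in the basis of fundamental
weights. Thus a simple point of type $a$ corresponds to the representation
$\Lambda^a\C^N$ of $\g=\mathfrak{sl}_N$.

\para{Gaudin Hamiltonians (cf.~\cite{FFR,Rybnikov}).}\label{gaudin}
If $r=0$, then $\F(\bd)$ is the orbit of the rational normal curve. From now on
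let $r=k+1>0$, and let $a_0,\dots,a_k$ be a list in which each $i$ occurs $r_i$
times. Put
$$
M=\bigl(\Lambda^{a_0}\C^N\otimes\dots\otimes\Lambda^{a_k}\C^N\bigr)^{\g}.
$$
For distinct points $z_0,\dots,z_k\in\C$ there are $\End M$-valued rational
functions $S_1(x),\dots,S_n(x)$, all of whose values commute. We use three
facts about them.
\begin{itemize}
\item[(G1)] $S_j(x)$ is a homogeneous polynomial of degree $j+1$ in the
quantities $y_i=(x-z_i)^{-1}$, with constant operators as coefficients. For
$I\subset\{0,\dots,k\}$, let $Z_{I,j}$ be its value when $y_i=1$ for $i\in I$
and $y_i=0$ otherwise. Then $Z_{I,1},\dots,Z_{I,n}$ are the images of
generators of the centre of $U(\g)$, acting diagonally on the factors in $I$.
\item[(G2)] The residue of $S_1$ at $z_0$ is a non-zero constant multiple of
$\sum_{i\geq1}\Omega_{0i}/(z_0-z_i)$, where $\Omega_{0i}$ is the Casimir tensor
acting on the factors $0$ and $i$.
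\item[(G3)] The joint eigenvalues of $(S_1(x),\dots,S_n(x))$ on $M$ are exactly
the coefficients $(v_1(x),\dots,v_n(x))$ of the opers with trivial monodromy
which have the given weights at the $z_i$ and are regular elsewhere on $\PP^1$.
For general $z$ there are $\dim M$ of them.
\end{itemize}
The first two come from the construction of
Feigin--Frenkel--Reshetikhin, recalled in \cite[\S2.1]{Rybnikov}. The third is
due to Mukhin--Tarasov--Varchenko~\cite{MTV}. Rybnikov \cite[\S3.1]{Rybnikov}
proved it for every semisimple $\g$, with opers for the adjoint Langlands dual
group. (It is stated there for the space of all singular vectors. Regularity at
$\infty$ selects the invariants; see \cite{Frenkel}.)

\para{The spectral variety.}
Let $R$ be the coordinate ring of the space of distinct points
$(z_0,\dots,z_k)$, and $K$ its field of fractions. The coefficients of the
polar parts of the $S_j(x)$ generate a commutative $R$-algebra
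$\A\subset R\otimes\End M$. Since $R\otimes M$ is a finite faithful
$\A$-module, the closed points of $\Spec\A$ are the pairs consisting of a
configuration $z$ and a joint eigenvalue. Since $\A$ is finite and torsion-free
over $R$, the irreducible components of $\Spec\A$ have dimension $r$ and
correspond to the minimal idempotents of $\A\otimes_RK$.

\begin{lemma}\label{transfer}
If $M\neq0$ and the only idempotents of $\A\otimes_RK$ are $0$ and $1$, then
$\F(\bd)$ is non-empty and irreducible.
\end{lemma}

\begin{proof}
Let $\widetilde\F$ be the finite \'etale cover of $\F^\circ$ on which the
ramification points are labelled, with $z_i$ of type $a_i$. By (G3), taking the
oper defines a surjective morphism $\widetilde\F\to\Spec\A$ whose fibres are
single $\PGL_N$-orbits. Consider a component of $\widetilde\F$, and remove from
it all the other components. What remains is $\PGL_N$-stable, and by
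Lemma~\ref{dimension} its image has dimension $r$. The image therefore contains
a dense open subset of the irreducible variety $\Spec\A$. Two different
components would give disjoint images, so there is only one. Finally,
$\F^\circ$ is dense in $\F(\bd)$.
\end{proof}

\section{The algebra generated by one cusp}

In this section and the next we assume $a_0=1$.

\para{Skew Howe duality (cf.~\cite{Howe}).}\label{howe}
On $\Lambda(\C^N\otimes\C^{k+1})=(\Lambda\C^N)^{\otimes(k+1)}$ the action of
$\g$ commutes with that of $\mathfrak{gl}_{k+1}$. Denote the standard
generators of the latter by $b_{ij}$, $0\leq i,j\leq k$, so that
$$
[b_{ij},b_{pq}]=\delta_{jp}b_{iq}-\delta_{qi}b_{pj}.
$$
For the usual Hermitian product, $b_{ij}$ is adjoint to $b_{ji}$. The
$\g$-invariants of degree $Nh$ form an irreducible $\mathfrak{gl}_{k+1}$-module
$L$, of highest weight $(N,\dots,N,0,\dots,0)$ with $h$ entries equal to $N$.
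Its weights are all the integer vectors with entries between $0$ and $N$ and
sum $Nh$.

Now $\sum a_i=\sum i\,r_i=N(d_n-n)$. Taking $h=d_n-n$, we see that $M$ is the
weight space of $L$ of weight $(1,a_1,\dots,a_k)$. In particular $M\neq0$.

For $1\leq i\leq k$, consider the Hermitian operator
$$
q_i=b_{0i}b_{i0}\in\End M .
$$
Up to sign, $b_{i0}$ is the wedge product
$\C^N\otimes\Lambda^{a_i}\C^N\to\Lambda^{a_i+1}\C^N$ on the factors $0$ and
$i$. So $q_i$ is a positive multiple of the projection onto the summand
$\Lambda^{a_i+1}\C^N$. There is just one other summand, and $\Omega_{0i}$ has
different eigenvalues on the two. In the normalisation given by the trace form,
$\Omega_{0i}+q_i$ is a scalar. By (G2),
\begin{equation}\label{H}
H=\sum_{i=1}^k\frac{q_i}{z_0-z_i}\quad\text{belongs to }\A .
\end{equation}

Each $q_i$ is non-zero on $M$. Indeed, since $a_i\geq1$, the theory of
$\mathfrak{sl}_2$ shows that $b_{i0}$ maps $M$ onto the weight space of weight
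$(0,a_1,\dots,a_i+1,\dots,a_k)$, and this space is non-zero because $a_i<N$.

\para{Cycles.}
Let $L_0\subset L$ be the kernel of $b_{00}$. For $i,j\geq1$ it is stable under
$b_{ij}$, it contains $b_{i0}M$, and it is killed by $b_{i0}$. Hence
$b_{i0}b_{0j}=b_{ij}$ on $L_0$. For any non-zero indices, it follows that
\begin{equation}\label{path}
q_{i_1}q_{i_2}\cdots q_{i_s}
=b_{0i_1}b_{i_1i_2}\cdots b_{i_{s-1}i_s}b_{i_s0}\qquad\text{on }M.
\end{equation}

For distinct indices in $\{0,\dots,k\}$, define the \emph{cycle}
$$
c(i_1,\dots,i_s)=b_{i_1i_2}b_{i_2i_3}\cdots b_{i_si_1}\in\End M .
$$
The cycles $c(i)=b_{ii}$ are scalars. Rotating a cycle changes it by shorter
cycles:
\begin{equation}\label{rotate}
c(i_1,\dots,i_s)-c(i_2,\dots,i_s,i_1)=c(i_1,i_3,\dots,i_s)-c(i_2,\dots,i_s).
\end{equation}

Let $c=c(i_1,\dots,i_s)$ have non-zero indices, with $s\geq2$, and put $i=i_1$.
Only the first factor of $c$ fails to commute with $b_{0i}$, and only the last
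fails to commute with $b_{i0}$. The commutators are
$[b_{ii_2},b_{0i}]=-b_{0i_2}$ and $[b_{i0},b_{i_si}]=-b_{i_s0}$. Together with
(\ref{path}) this gives
\begin{equation}\label{key}
c\,q_i=(q_i-1)\,q_{i_2}\cdots q_{i_s}\,q_i ,\qquad
q_i\,c=q_i\,q_{i_2}\cdots q_{i_s}\,(q_i-1).
\end{equation}

\begin{lemma}\label{generation}
\textsc{Generation lemma.} The operators $q_1,\dots,q_k$ generate $\End M$ as
an algebra with unit.
\end{lemma}

\begin{proof}
A commutative monomial of weight zero in the $b_{ij}$ is a product of cycles.
By the Poincar\'e--Birkhoff--Witt theorem, the cycles therefore generate the
image in $\End M$ of the weight-zero part of $U(\mathfrak{gl}_{k+1})$. This
algebra acts irreducibly on every non-zero weight space of an irreducible
module. So the cycles generate $\End M$.

Let $\B$ be the algebra with unit generated by the $q_i$. We first show, by
induction on the length, that $[c,\B]\subset\B$ for every cycle $c$. By
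(\ref{rotate}) we are free to rotate $c$. If $0$ occurs in $c$, rotate it to
the first place; then $c\in\B$ by (\ref{path}). Otherwise, fix $i\geq1$. If $i$
does not occur in $c$, then $[c,q_i]=0$. If it does, rotate it to the first
place; then $[c,q_i]\in\B$ by (\ref{key}).

The algebra $\B$ is semisimple, being generated by Hermitian operators. A
derivation kills every central idempotent. So the central idempotents of $\B$
commute with all cycles, and are scalars. Thus $\B$ is simple. Since
$q_i\neq0$, the two-sided ideal $\B q_i\B$ contains $1$ for each $i$.

Now let $c$ be a cycle with non-zero indices, beginning with $i$. For
$X,Y\in\B$, formula (\ref{key}) gives
$$
c\,Xq_iY=[c,X]\,q_iY+X\,(cq_i)\,Y\in\B .
$$
Writing $1$ as a sum of elements $Xq_iY$, we get $c\in\B$. The cycles
containing $0$ lie in $\B$ by (\ref{path}), (\ref{rotate}) and induction on the
length. Hence $\B=\End M$.
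\end{proof}

\section{Moving the cusp along a chain}

\begin{lemma}\label{pencil}
\textsc{Rank-one pencils.} Let $Y$ and $q$ be Hermitian operators on a
finite-dimensional space $E$. Suppose that $Y$ has simple spectrum and that $q$
has rank at most one. Then every idempotent of $\C(s)\otimes\End E$ commuting
with $Y+sq$ is independent of $s$.
\end{lemma}

\begin{proof}
Let $E'$ be the sum of the eigenlines of $Y$ that are not killed by $q$. It is
stable under both operators. Suppose $E'\neq0$, and take an orthonormal
eigenbasis of it, with eigenvalues $\theta_i$. The diagonal entries $q_{ii}$
are non-zero, and the characteristic polynomial of $Y+sq$ on $E'$ is
$$
\prod_i(X-\theta_i)-s\sum_iq_{ii}\prod_{j\neq i}(X-\theta_j).
$$
This is linear in $s$ with coprime coefficients, so it is irreducible over
$\C(s)$. Thus $E'$ and the remaining eigenlines of $Y$ decompose
$\C(s)\otimes E$ into pairwise non-isomorphic simple modules for $Y+sq$. A
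commuting idempotent is $0$ or $1$ on each of these constant subspaces.
\end{proof}

\para{Clusters (cf.~\cite{CFR}).}\label{clusters}
For a non-empty proper subset $I\subset\{0,\dots,k\}$, put
$$
C_{I,j}=\sum_{i\in I}\Res_{x=z_i}x^jS_j(x)\,dx\ \in\A .
$$
Then
\begin{equation}\label{limit}
C_{I,j}\longrightarrow Z_{I,j}\qquad\text{as}\qquad
\frac{\max_{i\in I}|z_i|}{\min_{i\notin I}|z_i|}\longrightarrow0 .
\end{equation}
Indeed, $C_{I,j}$ is the mean value of $x^{j+1}S_j(x)$ on any circle about the
origin that separates the two groups of points. Choose the circle far from both
groups. On it, $xy_i$ tends uniformly to $1$ for $i\in I$ and to $0$ for
$i\notin I$, so (G1) applies.

By Pieri's rule, the tensor product of an irreducible $\g$-module with
$\Lambda^a\C^N$ is multiplicity free. So if the indices $0,\dots,k$ are ordered
in any way and $I$ runs through the initial segments, then $M$ is a direct sum
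of one-dimensional joint eigenspaces of the $Z_{I,j}$. A general linear
combination of these operators has simple spectrum.

\begin{theorem}\label{curve}
Let $a_0=1$, and let $K'$ be a finite extension of $\C(z_1,\dots,z_k)$. Then
the only idempotents of $K'(z_0)\otimes\End M$ commuting with $\A$ are $0$
and~$1$. In particular, the fibre of $\Spec\A$ over a general point
$(z_1,\dots,z_k)$ is an irreducible curve.
\end{theorem}

\begin{remark}
After passing to dual curves, this fibre is a dense open subset of a
one-dimensional intersection of special Schubert varieties, taken with respect
to flags osculating a rational normal curve. These are among the \emph{Schubert
curves} of Levinson~\cite{Levinson}. For arbitrary Schubert conditions such
curves can be disconnected; see \cite{Levinson} and
Gillespie--Levinson~\cite{GL}.
\end{remark}

\begin{proof}
Let $P$ be such an idempotent. We specialise the points $z_1,\dots,z_k$, take a
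limit of $P$ on each link of the resulting chain, and show that all these
limits are one and the same constant.

\emph{The degeneration.} There is a dense open set $U\subset(\C^*)^k$ of
distinct points, with a finite \'etale cover having function field $K'$, such
that the entries of $P$ are quotients of polynomials in $z_0$ with coefficients
regular on the cover and with monic denominators. Choose
$(\gamma_1,\dots,\gamma_k)\in U$. The point $(\gamma_i\epsilon^{-i})_i$ lies in
$U$ for all but finitely many $\epsilon$. For a suitable $m\geq1$, the arc
$$
z_i=\gamma_i\,\eta^{-mi},\qquad 0<|\eta|\ll1,
$$
therefore lifts to the cover. Along it, $P$ is a rational function of $z_0$
whose coefficients are meromorphic at $\eta=0$. It is still an idempotent
commuting with $\A$. Its rank, being its trace, has not changed.

\emph{The nodes.} Fix $l$ with $1\leq l\leq k$, and substitute
$$
\eta=uv,\qquad z_0=\eta^{-ml}u^{-m}.
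$$
Then $z_l/z_0=\gamma_lu^m$, and $z_0/z_{l+1}=v^m/\gamma_{l+1}$ if $l<k$. So as
$(u,v)\to(0,0)$, each term of the sequence
$$
z_1,\dots,z_l,\ z_0,\ z_{l+1},\dots,z_k
$$
becomes negligible compared with the next. For each proper initial segment $I$,
the function $C_{I,j}$ is thus bounded near the origin by (\ref{limit}), and
extends holomorphically with value $Z_{I,j}$. By \ref{clusters}, some linear
combination of these functions has simple spectrum at the origin. Its spectral
projections are holomorphic on a small bidisc. The meromorphic idempotent $P$
commutes with it, and is therefore a sum of some of these projections. Hence
$P$ is holomorphic at $(u,v)=(0,0)$.

Now put $z_0=tz_l$ and expand $P$ in powers of $\eta$, with coefficients
rational in $t$. Holomorphy along $v=0$ shows that no negative powers occur.
The constant term is an idempotent
$$
P_l(t)\in\C(t)\otimes\End M
$$
of the same rank as $P$. On the axis $v=0$ the function $P$ equals
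$P_l(u^{-m}/\gamma_l)$. If $l<k$, then on the axis $u=0$ it equals
$P_{l+1}(v^m/\gamma_{l+1})$. Comparing at the origin gives
\begin{equation}\label{match}
P_l(\infty)=P_{l+1}(0),\qquad 1\leq l<k .
\end{equation}

\emph{The links.} Keep $z_0=tz_l$ and let $\eta\to0$. By (\ref{limit}),
$P_l(t)$ commutes with the $Z_{I,j}$ for
$$
I=\{1,\dots,i\}\quad(1\leq i<l),\qquad I=\{0,1,\dots,i\}\quad(l\leq i<k).
$$
Call the joint eigenspaces of these operators \emph{blocks}. By Pieri's rule,
each block is identified with a multiplicity space
$$
\Hom_\g\bigl(V_\mu,\ V_\lambda\otimes\C^N\otimes\Lambda^{a_l}\C^N\bigr).
$$
Here $V_\lambda$ and $V_\mu$ are the irreducible modules that the block selects
on the factors $1,\dots,l-1$ and $0,\dots,l$ respectively.

Put $Y=q_1+\dots+q_{l-1}$. From (\ref{H}),
$$
z_lH\longrightarrow\frac Yt+\frac{q_l}{t-1},
$$
so $P_l(t)$ also commutes with $Y+sq_l$, where $s=t/(t-1)$. Both $Y$ and $q_l$
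preserve the blocks, and we check the hypotheses of Lemma~\ref{pencil} on each
of them.

Up to sign and an additive scalar, $Y$ is the Casimir tensor on
$V_\lambda\otimes\C^N$. On the summand obtained by adding a box to row $p$ of
$\lambda$, that tensor has eigenvalue $\lambda_p-p$ plus a constant. These
numbers are distinct, and by Pieri's rule each summand contributes at most a
line to the block. So $Y$ has simple spectrum on the block. The image of $q_l$
in the block is $\Hom_\g(V_\mu,V_\lambda\otimes\Lambda^{a_l+1}\C^N)$, which has
dimension at most one by the same rule.

Lemma~\ref{pencil} now shows that $P_l$ is constant. Since it commutes with
$Y+sq_l$ for all $s$, it commutes with $q_l$.

\emph{Conclusion.} By (\ref{match}), $P_1=\dots=P_k$. This matrix commutes with
all of $q_1,\dots,q_k$, so it is $0$ or $1$ by Lemma~\ref{generation}. As $P$
has the same rank, $P$ is $0$ or $1$. Since $K'$ was arbitrary, the generic
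fibre of $\Spec\A$ over $(z_1,\dots,z_k)$ is geometrically irreducible, which
gives the last assertion.
\end{proof}

\begin{theorem}\label{irreducible}
If all $r_i\geq0$ and $r_1+r_n>0$, then $\F(\bd)$ is non-empty and irreducible,
of dimension $n^2+2n+r$.
\end{theorem}

\begin{proof}
Passing to the dual curve gives an isomorphism
$\F(d_1,\dots,d_n)\simeq\F(d_n,\dots,d_1)$. So we may assume $r_1>0$ and take
$a_0=1$. Then $M\neq0$ by \ref{howe}, and the result follows from
Theorem~\ref{curve} and Lemmas~\ref{transfer} and~\ref{dimension}.
\end{proof}

\section{Space curves}

For $n=3$, the characters not covered by Theorem~\ref{irreducible} are
$\bd=(d,2d-2,d)$ with $d\geq3$. They have $r_1=r_3=0$ and $r=r_2=2d-6$. Every
ramification point now carries the representation $\Lambda^2\C^4=\C^6$ of
$\mathfrak{sl}_4=\mathfrak{so}_6$.

\para{Contact curves (cf.~\cite{Bryant}).}\label{contact}
Let $\mathcal C\subset\F(\bd)$ be the closed subset of curves whose tangent
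lines lie in a hyperplane of $\PP(\Lambda^2\C^4)$. By \cite[Prop.~2]{Bryant},
the two-form defining this hyperplane is non-degenerate. With respect to it,
$F_2$ is Lagrangian, and differentiation gives $F_3=F_1^\perp$. So the curves
in $\mathcal C$ are exactly those whose oper comes from an oper for
$\mathrm{PSp}_4$. At a simple point of type $2$, the weight of this oper is the
fundamental coweight dual to the long simple root. It corresponds to the
four-dimensional representation of the dual Lie algebra
$\mathfrak{so}_5=\mathfrak{sp}_4$.

\begin{theorem}\label{space}
The variety $\F(d,2d-2,d)$ is irreducible for $d=3,4,5$ and reducible for
$d\geq6$.
\end{theorem}

\begin{proof}
For $d=3$ it is a single orbit. For $d=4$ we have $\dim M=1$, and
Lemma~\ref{transfer} applies.

Let $d=5$. The square $\C^6\otimes\C^6$ has three irreducible summands, on
which the Casimir tensor has eigenvalues $1,-1,-5$. So $\dim M=3$, and each
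$\Omega_{0i}$ has these eigenvalues on $M$. The sum
$\Omega_{01}+\Omega_{02}+\Omega_{03}$ is a scalar on invariants, and by taking
traces it is $-5$. By (G2), $\A$ contains $\sum x_i\Omega_{0i}$, where the
$x_i=(z_0-z_i)^{-1}$ are independent variables. By Lemma~\ref{transfer}, it is
enough to show that the characteristic polynomial of this operator is
irreducible over $K$.

If it is not, then one of its roots is a linear form in $x_1,x_2,x_3$. Restrict
to the plane $x_1+x_2+x_3=0$. The polynomial is symmetric in the $x_i$, so the
orbit of this form under permutations has at most three elements. The orbit is
therefore $\{0\}$ or $\{\alpha x_1,\alpha x_2,\alpha x_3\}$ for some
$\alpha\neq0$. At $x=(2,-1,-1)$ there would then be a zero eigenvalue or a
repeated one. But there the operator is $3\Omega_{01}+5$, with eigenvalues
$8,2,-10$.

Finally let $d\geq6$, so that $r\geq6$ is even. Put
$$
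m=\dim\bigl((\C^6)^{\otimes r}\bigr)^{\mathfrak{so}_6},\qquad
m'=\dim\bigl((\C^4)^{\otimes r}\bigr)^{\mathfrak{sp}_4}.
$$
Both representations are minuscule. So $m$ counts the walks of length $r$ from
the origin to itself, with unit coordinate steps, in the chamber
$\lambda_1\geq\lambda_2\geq|\lambda_3|$, and $m'$ counts those that stay in the
plane $\lambda_3=0$. Since a walk can visit $(1,1,1)$, we have $0<m'<m$.

Fix general ramification points. By (G3), they belong to exactly $m$ orbits in
$\F(\bd)$. By \ref{contact} and the same statement for $\mathfrak{sp}_4$, at
least one and at most $m'$ of these orbits lie in $\mathcal C$. So $\mathcal C$
is a proper closed subset of $\F(\bd)$ of the full dimension $15+r$.
\end{proof}

\begin{example}
The first reducible family consists of the sextics of rank $10$ and class $6$.
It has dimension $21$, and the two counts above are $m=16$ and $m'=14$.
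\end{example}

\end{document}
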